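# The enveloping bialgebra of a cocommutative rack bialgebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krähmer and Wagemann showed that the enveloping algebra of a cocommutative rack bialgebra $C$ is the universal bialgebra over which $C$ is a Yetter–Drinfel'd rack, and that it yields a bialgebra in the Loday–Pirashvili category. We derive both statements from one observation: the defining relations hold on a module $V$ exactly when the action map $V\otimes C\to V$ is a module map. The required compatibilities then follow by composing module maps. We also show that cocommutativity cannot be dropped, which answers a question of theirs.

## 1. The theorem

We work over an arbitrary field $k$ and write $\Delta a=a_1\otimes a_2$. Modules are right modules.

A *rack bialgebra* is a counital coalgebra $C$ with a group-like element $1$ and a counital coalgebra map $\lhd\colon C\otimes C\to C$ such that

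$$
(a\lhd b)\lhd c=(a\lhd c_1)\lhd(b\lhd c_2),\qquad a\lhd 1=a,\qquad 1\lhd a=\epsilon(a)1 .
$$

Put $\check C=\ker\epsilon$ and let $T$ be the tensor algebra of $\check C$. We regard $C=k1\oplus\check C$ as a subspace of $T$. The *universal enveloping algebra* is

$$
U=U(C)=T/J,\qquad J=\big\langle\, b_1(a\lhd b_2)-ab \;:\; a,b\in C\,\big\rangle .
$$

Let $\pi\colon T\to U$ be the projection and $q=\pi|_C$.

A *Yetter–Drinfel'd rack* structure on $C$ over a bialgebra $H$ consists of an $H$-module coalgebra structure on $C$ and a coalgebra map $q_H\colon C\to H$ with $q_H(1)=1$, such that

$$
a\cdot q_H(b)=a\lhd b,\qquad h_1\,q_H(a\cdot h_2)=q_H(a)\,h\qquad(a,b\in C,\ h\in H). \tag{1}
$$

Here "module coalgebra" means that $\Delta\colon C\to C\otimes C$ and $\epsilon\colon C\to k$ are module maps.

An *$H$-tetramodule* is an $H$-bimodule and $H$-bicomodule $M$ whose coactions $\lambda\colon M\to H\otimes M$ and $\rho\colon M\to M\otimes H$ are bimodule maps. A *bialgebra in the category $\mathcal{LM}$ of linear maps* [LP] consists of a bialgebra $H$, a tetramodule $M$ and a bimodule map $f\colon M\to H$ which is a coderivation:

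$$
\Delta f=(\mathrm{id}\otimes f)\lambda+(f\otimes\mathrm{id})\rho .
$$

**Theorem** (Krähmer–Wagemann [KW, Theorems 1 and 2]). *Let $C$ be a cocommutative rack bialgebra.*

**(a)** *$U$ is canonically a cocommutative bialgebra, and $q$ makes $C$ a Yetter–Drinfel'd rack over $U$.*

**(b)** *For every Yetter–Drinfel'd rack structure $q_H\colon C\to H$ there is a unique bialgebra map $u\colon U\to H$ with $uq=q_H$. It satisfies $a\cdot h=a\cdot u(h)$ for all $a\in C$, $h\in U$.*

**(c)** *The map $U\otimes\check C\to U$, $h\otimes a\mapsto h\,q(a)$, is a bialgebra in $\mathcal{LM}$, with structure maps*

$$
\begin{aligned}
g(h\otimes a)g'&=ghg'_1\otimes a\cdot g'_2,\\
\lambda(h\otimes a)&=h_1\otimes(h_2\otimes a),\\
\rho(h\otimes a)&=\big(h_1\otimes(a_1-\epsilon(a_1)1)\big)\otimes h_2\,q(a_2).
\end{aligned}\tag{2}
$$

## 2. Previous work and what is new

Loday and Pirashvili [LP] treated the case of Leibniz algebras. For augmented racks of sets, Mostovoy [M, §§1.1, 4.3] obtained a bialgebra in $\mathcal{LM}$ as the map "target minus source" of a graph. A related differential graded bialgebra for shelves of sets is studied in [CFLM].

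For general cocommutative $C$, the only proof I know is that of [KW]. It has four main steps:

1. Expand the coproduct of a relation and regroup it, to show that $J$ is a coideal (their Lemma 1).
2. Verify term by term that a modified coaction makes $C$ a Yetter–Drinfel'd module (their Proposition 3).
3. Quote the theorem that a Yetter–Drinfel'd module gives a tetramodule.
4. Check that the map in (c) is a bimodule map and a coderivation. This is left to the reader, as is the passage from generators to arbitrary $h$ in (1).

The proof below proceeds differently. The lemma of §3 turns the defining relations into the statement that a map $t$ is a module map. Step 1 is replaced by the fact that a composite of module maps is a module map. The lemma also gives (1) for all $h$ at once. The same map $t$ then yields the tetramodule directly, so Steps 2 and 3 disappear, and Step 4 takes one line. No Yetter–Drinfel'd modules or external results are used, and no iterated coproduct is expanded.

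The bialgebra $T$ and the formal argument for (b) are as in [KW]. Detecting a bi-ideal through tensor products of modules is a classical idea; compare [R]. The proof of (c) carries Mostovoy's source and target maps from sets to coalgebras.

Section 4 is independent of the proof. It gives a rack bialgebra that is not a Yetter–Drinfel'd rack over any bialgebra, answering [KW, Question 1].

## 3. The proof

### Set-up

A linear map from $C$ to an algebra that sends $1$ to $1$ extends uniquely to an algebra map on $T$. Extend in this way

$$
\Delta\colon C\to T\otimes T,\qquad \epsilon\colon C\to k,\qquad C\to\operatorname{End}(C)^{\mathrm{op}},\ \ b\mapsto(-\lhd b).
$$

Coassociativity, the counit laws and cocommutativity are equalities of algebra maps, and they hold on the generating subspace $C$. So $T$ is a cocommutative bialgebra, and $C$ is a $T$-module with $a\cdot b=a\lhd b$ for $a,b\in C$.

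As usual, $T$ acts on $k$ through $\epsilon$ and on tensor products through $\Delta$. By cocommutativity, *the flip $V\otimes W\to W\otimes V$ is a module map.*

A linear map between $T$-modules is a module map as soon as it commutes with the action of the generators $b\in C$. Hence the axioms of a rack bialgebra say that

$$
\Delta\colon C\to C\otimes C,\qquad \epsilon\colon C\to k,\qquad 1\colon k\to C,\qquad \lhd\colon C\otimes C\to C \tag{3}
$$

are module maps. For the first two, this is the axiom that $\lhd$ is a coalgebra map. For the third it is $1\lhd b=\epsilon(b)1$, and for the fourth it is self-distributivity.

**Lemma.** *The ideal $J$ annihilates a $T$-module $V$ if and only if*

$$
t_V\colon V\otimes C\to V,\qquad v\otimes a\mapsto v\cdot a,
$$

*is a module map.*

*Proof.* For $v\in V$ and $a,b\in C$,

$$
t_V\big((v\otimes a)\cdot b\big)-t_V(v\otimes a)\cdot b=v\cdot\big(b_1(a\lhd b_2)-ab\big).
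$$

The elements $b$ generate the algebra $T$, and the elements acting on the right-hand side generate the ideal $J$. ∎

### Proof of (a)

The maps $t_k=\epsilon$ and $t_C=\lhd$ are module maps by (3). The map

$$
t:=t_U\colon U\otimes C\to U,\qquad h\otimes a\mapsto h\,q(a),
$$

is a module map by the Lemma. Hence so is $t_{U\otimes U}$, because it is the composite

$$
U\otimes U\otimes C\xrightarrow{\ \mathrm{id}\otimes\mathrm{id}\otimes\Delta\ }U\otimes U\otimes C\otimes C\xrightarrow{\ \mathrm{id}\otimes\mathrm{flip}\otimes\mathrm{id}\ }U\otimes C\otimes U\otimes C\xrightarrow{\ t\otimes t\ }U\otimes U .
$$

By the Lemma, $J$ annihilates $k$, $C$ and $U\otimes U$.

Acting on $1\in k$ and on $1\otimes1\in U\otimes U$ gives $\epsilon(J)=0$ and $(\pi\otimes\pi)\Delta(J)=0$. So $U$ is a quotient bialgebra of $T$, and $q$ is a coalgebra map with $q(1)=1$.

Since $J$ annihilates $C$, the latter is a $U$-module with $a\cdot q(b)=a\lhd b$. It is a module coalgebra by (3). Finally, the equation $t\big((1\otimes a)\cdot h\big)=t(1\otimes a)\,h$ is the second identity in (1). ∎

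### Proof of (b)

Taking $h=q_H(b)$ in (1) gives

$$
q_H(b_1)\,q_H(a\lhd b_2)=q_H(a)\,q_H(b). \tag{4}
$$

So the algebra map $T\to H$ extending $q_H$ kills $J$, and there is a unique algebra map $u\colon U\to H$ with $uq=q_H$. The remaining claims are

$$
\Delta u=(u\otimes u)\Delta,\qquad \epsilon u=\epsilon,\qquad \big(-\cdot u(h)\big)=(-\cdot h).
$$

Each is an equality of algebra maps on $U$, with values in $H\otimes H$, $k$ and $\operatorname{End}(C)^{\mathrm{op}}$ respectively. Each holds on the generators $q(C)$ by the hypotheses on $q_H$. ∎

### Proof of (c)

Let $U$ act on $C$ from the left through $\epsilon$. Then $U$ and $C$ are both $U$-bimodules and coalgebras, and their coproducts and counits are bimodule maps. Give $E=U\otimes C$ the diagonal actions and the tensor product coalgebra structure. Since $U$ is cocommutative, the flip is a bimodule map. Hence so is

$$
\Delta_E=(\mathrm{id}\otimes\mathrm{flip}\otimes\mathrm{id})(\Delta_U\otimes\Delta_C).
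$$

Consider the two maps $E\to U$ given by

$$
s=\mathrm{id}\otimes\epsilon,\qquad t=\mathrm{mult}\circ(\mathrm{id}\otimes q).
$$

They are coalgebra maps, because $\epsilon$, $q$ and the multiplication of $U$ are. The map $s$ is a bimodule map because $\epsilon$ is. The map $t$ is left linear by associativity, and right linear by the Lemma.

Any coalgebra is a bicomodule over itself. Pushing the left coaction of $E$ along $s$ and the right coaction along $t$ makes $E$ a $U$-bicomodule, with

$$
\lambda=(s\otimes\mathrm{id})\Delta_E,\qquad \rho=(\mathrm{id}\otimes t)\Delta_E .
$$

These are composites of bimodule maps, so $E$ is a tetramodule. The bimodule map $f=t-s$ is a coderivation, because

$$
\Delta f=(t\otimes t-s\otimes s)\Delta_E=(s\otimes f+f\otimes t)\Delta_E=(\mathrm{id}\otimes f)\lambda+(f\otimes\mathrm{id})\rho .
$$

The subspace $U\otimes1$ is a subcoalgebra of $E$, and it is a sub-bimodule by (3). It is therefore a sub-tetramodule, and $f$ vanishes on it. Thus $f\colon E/(U\otimes1)\to U$ is a bialgebra in $\mathcal{LM}$.

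Identify $E/(U\otimes 1)$ with $U\otimes\check C$ by $h\otimes a\mapsto h\otimes(a-\epsilon(a)1)$. The actions and coactions become exactly (2). Since $s$ vanishes on $U\otimes\check C$, the map $f$ becomes $h\otimes a\mapsto h\,q(a)$. ∎

## 4. Cocommutativity cannot be dropped

The constructions above use cocommutativity only to make the flip a module or bimodule map. The following example shows that some such hypothesis is needed.

**Proposition.** *Over every field there is a five-dimensional rack bialgebra that is not a Yetter–Drinfel'd rack over any bialgebra.*

*Proof.* Let $L$ be the Lie algebra with basis $x,y,z,w$ whose only nonzero brackets of basis vectors are

$$
[y,x]=y=-[x,y],\qquad [x,z]=z=-[z,x].
$$

It is the semidirect product of $kx$ with the abelian ideal spanned by $y,z,w$. Make $C=k1\oplus L$ a coalgebra with $\epsilon(L)=0$ by taking $1$ group-like, $x,y,z$ primitive, and

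$$
\Delta w=w\otimes1+1\otimes w+y\otimes z .
$$

Put $a\lhd b=[a,b]$ for $a,b\in L$. Put $a\lhd1=a$ and $1\lhd a=\epsilon(a)1$ for $a\in C$.

*$C$ is a rack bialgebra.* The product $\lhd$ preserves counits, and all axioms are immediate when one argument is $1$. So let $a,b,c\in L$.

The tensor $(a_1\lhd b_1)\otimes(a_2\lhd b_2)$ equals $[a,b]\otimes1+1\otimes[a,b]$ plus multiples of

$$
[y,b]\otimes z+y\otimes[z,b]\qquad\text{and}\qquad[y,y]\otimes[z,z].
$$

Both of these vanish, and $[a,b]\in ky+kz$ is primitive. Hence $\lhd$ is a coalgebra map.

Similarly, $(a\lhd c_1)\lhd(b\lhd c_2)$ equals $[[a,c],b]+[a,[b,c]]$ plus a multiple of $[[a,y],[b,z]]$. The last term vanishes because $[L,L]=ky+kz$ is abelian. Self-distributivity thus follows from the Jacobi identity.

*The obstruction.* Suppose $q_H\colon C\to H$ is a Yetter–Drinfel'd rack structure, and let $X,Y,Z,W$ be the images of $x,y,z,w$. Identity (4) follows from (1) without cocommutativity. For $(a,b)=(w,x)$ and $(a,b)=(x,w)$ it reads

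$$
XW=WX,\qquad WX+YZ=XW .
$$

Hence $YZ=0$. Since $Y$ and $Z$ are primitive, applying $\Delta$ gives $Y\otimes Z+Z\otimes Y=0$. But this element of $H\otimes H$ sends $x\otimes x\in C\otimes C$ to $-(y\otimes z+z\otimes y)\neq0$, a contradiction. ∎
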